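\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\nc}{\newcommand}
\nc{\ul}{\underline} \nc{\on}{\operatorname}
\nc{\BC}{{\mathbb C}} \nc{\BZ}{{\mathbb Z}} \nc{\BP}{{\mathbb P}}
\nc{\BK}{{\mathbb K}} \nc{\BF}{{\mathbb F}} \nc{\BT}{{\mathbb T}}
\nc{\BI}{{\mathbb I}}
\nc{\CA}{{\mathcal A}} \nc{\CB}{{\mathcal B}} \nc{\CC}{{\mathcal C}}
\nc{\CF}{{\mathcal F}} \nc{\CH}{{\mathcal H}} \nc{\CI}{{\mathcal I}}
\nc{\CL}{{\mathcal L}} \nc{\CN}{{\mathcal N}} \nc{\CO}{{\mathcal O}}
\nc{\CP}{{\mathcal P}} \nc{\CQ}{{\mathcal Q}} \nc{\CR}{{\mathcal R}}
\nc{\CS}{{\mathcal S}} \nc{\CT}{{\mathcal T}} \nc{\CV}{{\mathcal V}}
\nc{\CW}{{\mathcal W}} \nc{\CY}{{\mathcal Y}}
\nc{\sA}{{\mathsf A}} \nc{\sB}{{\mathsf B}} \nc{\sE}{{\mathsf E}}
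\nc{\sG}{{\mathsf G}} \nc{\sO}{{\mathsf O}} \nc{\sU}{{\mathsf U}}
\nc{\sV}{{\mathsf V}} \nc{\sW}{{\mathsf W}}
\nc{\fA}{{\mathfrak A}} \nc{\fn}{{\mathfrak n}} \nc{\fp}{{\mathfrak p}}
\nc{\fgl}{{\mathfrak{gl}}}
\nc{\bC}{{\mathbf C}} \nc{\bk}{{\mathbf k}} \nc{\bfm}{{\mathbf m}}
\nc{\Hom}{\on{Hom}} \nc{\End}{\on{End}} \nc{\tr}{\on{tr}}
\nc{\iso}{\stackrel{\sim}{\longrightarrow}}

\begin{document}

\title[Quantum cohomology rings of global Laumon spaces]
{Hankel determinants and quantum cohomology rings of global Laumon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the big equivariant quantum cohomology
ring of Laumon's projective variety of quasiflags, for every rank and every
degree. No equivariant parameter is inverted. For dominant degrees the
spectrum of the small quantum cohomology ring is a scheme of polynomial gauge
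transformations between two difference equations, and the ring is a quotient
of an integral form of the tensor square of a shift of argument algebra.
In degree zero this is the Toda presentation of Givental and Kim.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cohomology of Laumon spaces}
The space $\CQ_{\ul d}$ of quasiflags~\cite{la} is a smooth compactification
of the space of degree $\ul d$ maps from $\BP^1$ to the flag variety of
$GL_n$. It contains the local Laumon space, formed by the quasiflags based at
infinity. B.~Feigin, M.~Finkelberg, I.~Frenkel and L.~Rybnikov proved that the
equivariant cohomology ring of the local space is a quotient of the
Gelfand-Tsetlin algebra, and that the {\em localized} equivariant cohomology
ring of $\CQ_{\ul d}$ is a quotient of its tensor square
\cite[Corollary~3.7, Proposition~5.12]{fffr}. For the local space they
conjectured that the quantum product is governed by a shift of argument
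subalgebra, and they report that A.~Negut proved their formula for
multiplication by divisors. For Nakajima varieties and their relatives,
results of this type are found in~\cite{mo,grtv,cozz}.

The global space $\CQ_{\ul d}$ has $n-1$ further quantum parameters
$Q_1,\ldots,Q_{n-1}$, which the local space does not see. Its quantum
cohomology is classical for $n=2$, when it is a projective space, and for
$\ul d=0$, when it is the flag variety~\cite{gk}. We know of no general
description in the literature, even a conjectural one. Here we compute the
big, nonlocalized, $GL_n\times\BC^*$-equivariant quantum cohomology ring of
$\CQ_{\ul d}$ for all $n$ and $\ul d$.

\subsection{Hankel determinants}
Let $\hbar$ be the parameter of loop rotation. To polynomials
$m_0(u),\ldots,m_{2n-1}(u)$ we attach the determinants
$$D_{i,k}(u)=\det\big(m_{k+a+b}(u+(a-b)\hbar/2)\big)_{0\leq a,b<i}.$$
Roughly, Theorem~\ref{main} says that the spectrum of the quantum cohomology
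ring consists of the collections $(m_k)$ for which the $2n$ determinants
$D_{i,n-i},D_{i,n-i+1}$ have prescribed degrees and leading coefficients.
The leading coefficients are monomials in the quantum parameters, and the
roots of $D_{n,1}$ are the equivariant parameters of $GL_n$. The remaining
parameters of the big quantum product enter through exponential factors.

The relations are stated with the quantum parameters inverted. The ring over
the Novikov ring is the subring generated by the coefficients of the
normalized determinants, and its classical limit is the nonlocalized
cohomology ring. The small quantum product occurs at a particular value of our
parameters. We find this value explicitly when $\ul d$ is {\em dominant}, that
is $2d_i\geq d_{i-1}+d_{i+1}$ for all $i$. For the other degrees it is
determined by a recursion, and we have no closed formula for it.

\subsection{Shift of argument algebra}
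For dominant $\ul d$ the answer takes a Lax form (Theorem~\ref{lax}). The
spectrum of the small quantum cohomology ring is the scheme of solutions of
$$g(u+\hbar/2)\,\mu\,(u-Y)=\mu\,(u-Y')\,g(u-\hbar/2).$$
Here $Y,Y'$ are opposite Hessenberg matrices, $\mu$ is a diagonal matrix of
quantum parameters, and $g$ is a polynomial matrix with leading principal
minors of degrees $d_i$. Gauge transformations of this kind are the
isomonodromy transformations of difference equations studied by
A.~Borodin~\cite{bo}. We deduce that the ring is a quotient of an integral
form of the tensor square of a shift of argument algebra
(Corollary~\ref{shift}). This is the quantum and nonlocalized counterpart
of~\cite[Proposition~5.12]{fffr}.

\subsection{The proof}
There are three steps. First we realize $\CQ_{\ul d}$ as a moduli space of
chains of Kronecker modules, in the spirit of S.~A.~Str{\o}mme~\cite{st}, and
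prove a mirror theorem for the corresponding big $I$-function of
I.~Ciocan-Fontanine and B.~Kim~\cite{ck}. The theorem of~\cite{ck} assumes that
the equations define a local complete intersection and that one-dimensional
torus orbits are isolated. We have neither property at our disposal, so we
apply Y.~Zhou's theorem~\cite{z} to an auxiliary variety.

Second, the $I$-function yields Bethe equations, as predicted by N.~Nekrasov
and S.~Shatashvili~\cite{ns}. The idea of reading such equations as exchange
relations between Chern polynomials is due to F.~Benini, D.~Park and
P.~Zhao~\cite{bpz}; see also~\cite{hz,zz}. In our case the exchange relations
form the $T$-system of type $A$, whose solution by determinants is well known,
see e.g.~\cite{dk}. The Bethe roots collide in the classical limit, and we need
a deformation argument to show that the $m_k$ have no poles.

Third, we show that there are no other relations, by degenerating a spectral
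curve to a union of lines and counting solutions at its nodes.

\section{Global Laumon spaces}

\subsection{Tautological bundles}
\label{taut}
Let $\bC=\BP^1$, $W=\BC^n$ with $n\geq2$, and $G=GL(W)$. The variety
$X=\CQ_{\ul d}$ parametrizes flags of subsheaves
$\CW_1\subset\ldots\subset\CW_{n-1}\subset\CW_n=W\otimes\CO_\bC$ with
$\on{rk}\CW_i=i$ and $\deg\CW_i=-d_i$. It is smooth and projective of dimension
$2\sum d_i+n(n-1)/2$, see~\cite{la,fffr}. We set $d_0=d_n=0$ and
$$\ell_i=2d_i-d_{i-1}-d_{i+1}+2,\qquad a_i=d_i+i(n-i),\qquad b_i=a_i+i.$$
Thus $\ul d$ is dominant iff all $\ell_i\geq2$.

The group $\BC^*$ rotates $\bC$, and the fibers of $\CO(1)$ at $0,\infty$ have
weights $\hbar/2,-\hbar/2$. We denote by $\BT\subset G\times\BC^*$ the diagonal
torus, and by $\chi_1,\ldots,\chi_n$ the weights of $W^*$. The coefficients of
$P(u)=\prod(u-\chi_c)$ are denoted collectively by $e$. The ring
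$\CH=H^\bullet_{G\times\BC^*}(X)$ is free over $\BC[e,\hbar]$. The {\em Chern
polynomial} of a bundle with Chern roots $\xi$ is $\prod(u-\xi)$. We write
$f^{[j]}(u)=f(u+j\hbar/2)$ and $f^\pm=f^{[\pm1]}$.

Let $\pi:X\times\bC\to X$ be the projection. For $k\geq0$ the sheaf
$\CV_{i,k}=\pi_*\CW_i^\vee(k-1)$ is a vector bundle of rank $d_i+ik$. We set
$$\CA_i=\CV_{i,n-i},\qquad \CB_i=\CV_{i,n-i+1},\qquad
\delta_i=\pi_*c_2(\CW_{i+1}-\CW_i).$$
The ranks of $\CA_i,\CB_i$ are $a_i,b_i$; also $\CA_n=0$ and $\CB_n=W^*$. There
is an exact sequence
\begin{equation}
\label{kron}
0\to\CA_i\boxtimes\CO(-1)\to\CB_i\boxtimes\CO\to\CW_i^\vee(n-i)\to0.
\end{equation}
The K\"unneth components of the Chern classes of the $\CW_i$ generate $\CH$
\cite[proofs of Lemma~3.6 and Proposition~5.12]{fffr}. Hence so do the Chern
classes of the $\CA_i,\CB_i$.

\subsection{Quantum parameters}
A {\em degree} $\gamma$ is a collection of integers
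$\gamma(\CA_i),\gamma(\CB_i)$, $1\leq i<n$. A curve class is determined by its
degree. We set $\gamma_i=\gamma(\CB_i)-\gamma(\CA_i)$ and
$\gamma'_i=\gamma(\CA_i)-(n-i)\gamma_i$. On a curve these are the degrees of
$\CW_i^\vee|_0$ and $\CV_{i,0}$. We write the Novikov monomials as
\begin{equation}
\label{nov}
q^\gamma=\prod_{i=1}^{n-1}\big((-1)^{d_{i-1}+d_i+1}Q_i\big)^{\gamma_i}
(-\zeta_i)^{-\gamma'_i},
\end{equation}
and we put $\mu_1=1$, $\mu_{i+1}=\zeta_i\mu_i$. The grading is
$\deg Q_i=\ell_i$, $\deg\zeta_i=0$, $\deg\hbar=\deg\chi_c=\deg u=1$.

Let $\Gamma$ be the semigroup generated by the degrees of curves in $X$ and the
degrees of the functions $\bk\in\CC_p$ of~\ref{fixed}. The Novikov ring
$\Lambda$ is the graded completion of $\BC[e,\hbar][\Gamma]$. Let $\BK$ be the
fraction field of the completion of $\BC[\zeta^{\pm1}]$ with respect to the total
degree in $\zeta$. We will see in~\ref{fixed} that
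$\Lambda\subset\BK[e,\hbar][[Q]]$. Tensor products with $\CH$ are taken over
$\BC[e,\hbar]$.

\subsection{Generators and relations}
\label{gens}
For $1\leq i<n$ let $A_i(u),B_i(u)$ be monic polynomials of degrees $a_i,b_i$
with indeterminate coefficients. We denote these $N=\sum_{i<n}(a_i+b_i)$
coefficients by $A,B$, and the roots by $\xi$. Put $A_0=B_0=A_n=1$ and $B_n=P$.
Choose homogeneous $f_a\in\BC[A,B]$ whose values $\bar f_a$ on the Chern
polynomials of the $\CA_i,\CB_i$ form a basis of $\CH$. Put $t=\sum t_af_a$ with
formal variables $t_a$ of degree $1-\deg f_a$. We will use the rings
$$\CS=\BK[e,\hbar][[Q,t]],\quad \CP_0=\BK[e,\hbar,A,B],\quad
\CP=\CP_0[[Q,t]],\quad \CF=\CP_0((u^{-1}))[[Q,t]].$$
Here $[[Q,t]]$ means power series in all the $Q_i,t_a$, and $[Q^{-1}]$ will mean
that all the $Q_i$ are inverted.

Let $t_{A_i}(u)\in\CP[u]$ be the polynomial of degree $<a_i$ whose value at each
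root $\xi$ of $A_i$ is $\partial t/\partial\xi$. Define $t_{B_i}$ likewise. As
the Cartan matrix is invertible, there are unique polynomials
$\alpha_i(u),\beta_i(u)$, zero for $i=0,n$, such that
\begin{equation}
\label{ab}
\alpha_{i-1}+\alpha_{i+1}-\alpha_i^+-\alpha_i^-=t_{B_i},\qquad
\beta_{i-1}+\beta_{i+1}-\beta_i^+-\beta_i^-=-t_{A_i}.
\end{equation}
They vanish at $t=0$.

Given $m_0,\ldots,m_{2n-1}$, define $D_{i,k}$ and $H_{i,k}$, for $k\geq0$ and
$k+2i\leq2n+1$, by
$$D_{i,k}=\det\big(m_{k+a+b}^{[a-b]}\big)_{0\leq a,b<i}
=(\mu_1\cdots\mu_i)^k\prod_{j<i}(\mu_j\mu_{j+1}Q_j)^{i-j}\cdot H_{i,k}.$$
There are unique $m_0,\ldots,m_{2n-1}\in\CF[Q^{-1}]$ such that
\begin{equation}
\label{seed}
H_{i,n-i}=A_i\exp\alpha_i,\qquad H_{i,n-i+1}=B_i\exp\beta_i\qquad(1\leq i\leq n).
\end{equation}
Indeed, the case $i=1$ gives $m_{n-1},m_n$, and we continue with
\begin{equation}
\label{step}
D_{i+1,n-i-1}=m_{n-i-1}D_{i,n-i+1}+\ldots,\qquad
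D_{i+1,n-i}=m_{n+i}D_{i,n-i}+\ldots,
\end{equation}
where the dots are polynomials in the shifts of $m_{n-i},\ldots,m_{n+i-1}$.
We denote by $\CI\subset\CP[Q^{-1}]$ the ideal generated by the $N$ coefficients
\begin{equation}
\label{rel}
[u^{-r}]\,m_{n-i-1}\quad(1\leq r\leq b_i),\qquad
[u^{-r}]\,m_{n+i}\quad(1\leq r\leq a_i),\qquad 1\leq i<n.
\end{equation}

\begin{thm}
\label{main}
Let $n$ and $\ul d$ be arbitrary. There are a class
$\tau\in\CH\otimes\Lambda[[t]]$ and a surjective homomorphism $\kappa$ from
$\Lambda[A,B][[t]]$ to the big quantum cohomology ring
$(\CH\otimes\Lambda[[t]],*_\tau)$ with the following properties.

a) Modulo the $q^\gamma$ with $\gamma\ne0$, we have $\tau=\sum t_a\bar f_a$, and
$\kappa$ takes $A_i,B_i$ to the Chern polynomials of $\CA_i,\CB_i$. In particular
the $t_a$ are coordinates on the whole formal base of the big quantum
cohomology.

b) $\kappa$ induces an isomorphism of algebras
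$$\CP[Q^{-1}]/\CI\iso\big(\CH\otimes\CS[Q^{-1}],*_\tau\big),$$
and $\CI$ is a complete intersection ideal.

c) At $Q=t=0$ the class $\tau$ equals
$\tau^\circ=\sum_i\log(1-\zeta_i)\,\delta_i$. If $\ul d$ is dominant, then
$\tau=\tau^\circ$ already at $t=0$.
\end{thm}

Parts a) and c) are proved in Section~\ref{mirror}, and b) in
Sections~\ref{bethe} and~\ref{complete}.

By a) and c) there are unique values $t_a\in(Q)\subset\BK[e,\hbar][[Q]]$ at which
$\tau=\tau^\circ$. They are zero for dominant $\ul d$. By the divisor equation,
$*_{\tau^\circ}$ is the {\em small} quantum product in which a curve class
$\gamma$ is counted with the weight
\begin{equation}
\label{weight}
q^\gamma\prod_i(1-\zeta_i)^{\langle\delta_i,\gamma\rangle}.
\end{equation}

\subsection{Kronecker modules}
Let $\sA_i,\sB_i$ be vector spaces of dimensions $a_i,b_i$, with $\sB_n=W^*$, and
let $\sG=\prod_{i<n}GL(\sA_i)\times GL(\sB_i)$. We denote by $\sV$ the space of
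collections of maps $x_i,y_i:\sA_i\to\sB_i$ and $h_i:\sB_{i+1}\to\sA_i$, where
$1\leq i<n$. Define
$$s:\ \sV\to\sE=\bigoplus_i\Hom(\sA_{i+1},\sB_i),\qquad
s_i=x_ih_iy_{i+1}-y_ih_ix_{i+1}.$$
For a graded subspace or quotient $(\sA',\sB')$ of
$\bigoplus_{i<n}(\sA_i\oplus\sB_i)$ put
$\theta=\dim\sB'-(1+\varepsilon)\dim\sA'$, with a small rational
$\varepsilon>0$. A point of $\sV$ is {\em stable} if
\begin{enumerate}
\item[(i)] $\theta>0$ on each nonzero invariant subspace;
\item[(ii)] $\theta<0$ on each nonzero quotient by an invariant subspace
containing the image of $h_{n-1}$.
\end{enumerate}
By~\cite{ki} this is a GIT stability condition. There are no strictly semistable
points, $\sG$ acts freely on the stable locus $\sV^{st}$, and $\sV^{st}/\sG$ is
projective since the quiver has no oriented cycles.

\begin{lem}
\label{quiver}
$X$ is the zero scheme of $s$ in $\sV^{st}/\sG$, and $s$ is transversal to zero
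there. The tautological bundles restrict to $\CA_i,\CB_i$.
\end{lem}

\begin{proof}
Take a stable point with $s=0$. The subspace
$\bigoplus(\ker x_i\oplus y_i\ker x_i)$ is invariant, so it is zero by (i). The
same applies to any nonzero linear combination of $x$ and $y$. Therefore
\eqref{kron} defines vector bundles $F_i$ on $\bC$, in place of $\CW_i^\vee$, with
$\sA_i=H^0(F_i(n-i-1))$ and $\sB_i=H^0(F_i(n-i))$. The equation $s_i=0$ says that
$h_i$ comes from a morphism $F_{i+1}\to F_i$. Condition (ii), applied to the
sections of the images of $F_n$, shows that $F_n\to F_i$ is generically
surjective. So the $F_i^\vee$ form a quasiflag.

Conversely, take a quasiflag and an invariant subspace $(\sA',\sB')$. The
cokernel $F'_i$ of $\sA'_i\otimes\CO(-1)\to\sB'_i\otimes\CO$ is a vector bundle of
rank $\dim\sB'_i-\dim\sA'_i$. This rank is positive unless $\sA'_i=\sB'_i=0$. If
the subspace contains the image of $h_{n-1}$, then $F'_i\to F_i(n-i)$ is
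generically surjective, so the rank is at least $i$. This gives (i) and (ii).

Both constructions work in families. Finally, $X$ is smooth of dimension
$\dim\sV-\dim\sE-\dim\sG$.
\end{proof}

Thus the tangent bundle of $X$ has the class $\CT=\CT_+-\CT_-$, where
\begin{align*}
\CT_+&=\sum_{i<n}\Big(\Hom(\CA_i,\CB_i)\otimes H^0(\CO(1))+\Hom(\CB_{i+1},\CA_i)\Big),\\
\CT_-&=\sum_{i<n}\Big(\Hom(\CA_{i+1},\CB_i)+\End\CA_i+\End\CB_i\Big).
\end{align*}
In particular, the degree of $\CT$ on $\gamma$ is $\sum\ell_i\gamma_i$.

\subsection{Fixed points}
\label{fixed}
At a $\BT$-fixed point $p$ there is an ordering of the coordinate lines of $W^*$
such that
$\CW_i^\vee=\bigoplus_{c\leq i}\CO(d^0_{ic}\cdot0+d^\infty_{ic}\cdot\infty)$, where
$d^0_{ic},d^\infty_{ic}$ are nonnegative and nonincreasing in $i$
\cite[2.11]{fk}. The two arrays are encoded by two Kostant partitions with sum
$\ul d$. Hence
\begin{equation}
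\label{rank}
\on{rk}\CH=n!\sum_\nu\prod_{a<b}\nu_{ab},
\end{equation}
where $\nu=(\nu_{ab})_{1\leq a<b\leq n}$ runs over the collections of positive
integers with $\sum_{a\leq i<b}(\nu_{ab}-1)=d_i$ for all $i$.

The fibers of $\CA_i,\CB_i$ at $p$ are multiplicity free. We call their weight
lines {\em boxes}. The weight of a box is $\xi_\square=\chi_c+j\hbar/2$, and $c$ is
its {\em color}. In each $\CA_i$ or $\CB_i$ the weights of one color form a string
with step $\hbar$. The zero weights of $\CT_+$ are exactly the nonzero matrix
entries of $x,y,h$. We view them as oriented {\em edges} between boxes. The graph
of each color is connected and contains one box of $\CB_n$.

The zero weights of $\CT_-$ are the diagonals of the $\End$ terms and the {\em
hexagons}. A hexagon is a pair of boxes in $\CA_{i+1}$ and $\CB_i$ of the same
weight $\xi$. They are joined by two paths of three edges: the {\em upper} one
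through the weight $\xi+\hbar/2$, and the {\em lower} one through $\xi-\hbar/2$.

We denote by $\CC_p$ the semigroup of integer functions $\bk$ on the boxes which
vanish on $\CB_n$ and do not decrease along edges. It generates the lattice of all
functions vanishing on $\CB_n$. The degree of $\bk$ is given by its sums over the
boxes of $\CA_i$ and of $\CB_i$, and we write $q^\bk$ for~\eqref{nov}. We have
\begin{equation}
\label{layers}
\bk=\sum_{r\geq1}1_{\{\bk\geq r\}}-\sum_{r\geq1}1_{\{\bk\leq-r\}}.
\end{equation}
The sets in the first sum are subspaces as in (i), and those in the second are
quotients as in (ii). By the proof of Lemma~\ref{quiver}, each nonzero term has all
$\gamma_i\geq0$ and has
$\theta(\gamma):=\sum_i\big(\gamma(\CB_i)-(1+\varepsilon)\gamma(\CA_i)\big)>0$.
The same holds for curves, because $\det\CW_i^\vee|_0$ is nef and $\theta$ is
ample. So $\theta$ is a proper function on $\Gamma$, and
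$\Lambda\subset\BK[e,\hbar][[Q]]$.

\section{The mirror theorem}
\label{mirror}

\subsection{Givental's cone}
\label{cone}
We denote by $\CL$ the Lagrangian cone of the genus zero Gromov-Witten theory,
with the sign of $z$ chosen so that it contains the $J$-function
$z+\tau+O(z^{-1})$. We need four known results.

(A) \cite{cg,gi} Let $S_\tau=1+O(z^{-1})$ be the fundamental solution, so that
$z\partial_vS_\tau=S_\tau\circ(v*_\tau)$ and $S_\tau1=1+\tau/z+O(z^{-2})$. Each
point of $\CL$ is uniquely of the form $zS_\tau\Upsilon$, where $\Upsilon$ has no
negative powers of $z$, and $\tau\equiv0$, $\Upsilon\equiv1$ modulo the formal
variables. If $I(\sigma)$ is a family of points of $\CL$ and $F$ is a polynomial,
then $z^{-1}F(z\partial_\sigma,z)I$ is tangent to $\CL$ at $I$. Consequently
$\exp(t_0F(z\partial_\sigma,z)/z)I$ lies on $\CL$ for a formal variable $t_0$.

(B) \cite{z} Let a reductive group act on an affine variety with local complete
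intersection singularities. Assume that the semistable locus is smooth, the action
on it is free, and the quotient is projective. Then $z$ times the small quasimap
$I$-function of the quotient lies on its cone.

(C) \cite[Theorem~3.5(1)]{fl} Let a torus act on a smooth projective variety, and
let $Z$ be a fixed component with normal bundle $\CN$. The restriction to $Z$ of a
point of the equivariant cone, expanded at $z=0$, lies on the cone of $Z$ twisted
by the inverse Euler class of $\CN$.

(D) \cite{cg} Let the torus in (C) be $\BC^*$ with parameter $\lambda$, and let
$n_w\lambda+w$ be the Chern roots of $\CN$. Absorb the factors
$\prod(n_w\lambda)^{-\langle w,\gamma\rangle}$ into the Novikov variables. Then the
twisted cone is $\exp\big(\sum_w\Phi(w)\big)\CL_Z$, where
$$\Phi(w)=z^{-1}\sum_{j\geq1}(n_w\lambda)^{-j}\varphi_j(w,z),\qquad
\Phi(w)-\Phi(w-z)=\log\Big(1+\frac{w}{n_w\lambda}\Big).$$
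Here $\varphi_j$ is a homogeneous polynomial of degree $j+1$ with a nonzero
coefficient at $w^{j+1}$ (a rescaled Bernoulli polynomial).

We use these results equivariantly for further tori. This follows by applying them
to the associated fiber bundles over products of large projective spaces, and to
fiber classes. For (B), note that these bundles are GIT quotients of the same kind.

\subsection{The big $I$-function}
Put $[w]_k=\prod_{j\leq k}(w+jz)/\prod_{j\leq0}(w+jz)$. A weight $w$ of $\CT_\pm$
at $p$ is a difference of two $\xi_\square$ plus a multiple of $\hbar$, and we denote
by $\bk(w)$ the corresponding difference of values of $\bk$. For $\bk\in\CC_p$ the
zero weights have $\bk(w)\geq0$. So we may define
$$\omega_\bk=\frac{\prod_{w\in\CT_-}[w]_{\bk(w)}}{\prod_{w\in\CT_+}[w]_{\bk(w)}},
\qquad
\BI(t)|_p=\sum_{\bk\in\CC_p}q^\bk\,\omega_\bk\exp\big(t(\xi+z\bk)/z\big).$$
Here $t$ may be any linear combination of polynomials in $A,B$ with formal
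coefficients, viewed as a symmetric function of the roots.

\begin{prop}
\label{oncone}
The expansion of $\BI(t)$ at $z=\infty$ has coefficients in $\CH$, and
$z\BI(t)\in\CL_X$.
\end{prop}

\begin{proof}
Let $r=\dim\sE$ and $\sU=\bigoplus_{i<n}(\sA_i\oplus\sB_i)^{\oplus r'}$. We denote by
$\sW$ the variety of collections
$$v\in\sV,\quad \phi\in\Hom(\BC^{r+1}\oplus\sE,\BC^r),\quad
(b_0,b)\in\BC\oplus\BC^{r+1},\quad (c_0,c)\in\BC\oplus\sU$$
such that $\phi(b,b_0s(v))=0$. Where $b\neq0$ these are $r$ independent linear
equations on $\phi$, and the locus $b=0$ has codimension $r+1$ in the ambient space.
Hence $\sW$ is a reduced irreducible complete intersection.

The group $\sG\times GL_r\times\BC^*\times\BC^*$ acts on $\sW$, the last two factors
scaling $(b_0,b)$ and $(c_0,c)$. Add to $\theta$ small positive characters of the new
factors. Then semistability means that $v$ is stable, $\phi$ is surjective, and
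$(b_0,b),(c_0,c)$ are nonzero. This locus is smooth. Indeed, if $(b,b_0s(v))\ne0$ we
vary $\phi$. Otherwise $b_0\ne0$ and $s(v)=0$, and we vary $b,v$ and use
Lemma~\ref{quiver}. So (B) applies to the quotient $X'$.

Let $\BC^*$ act on $\BC^{r+1}$ and on the summands of $\sU$ with positive weights
$n_0\lambda$ and $n_1\lambda,n_2\lambda,\ldots$. The open substack where
$b_0,c_0,\det\phi|_\sE$ are nonzero is the quotient by $\sG$ of
$\{s(v)+\phi'(b)=0\}\times\sU$, with $\phi'\in\Hom(\BC^{r+1},\sE)$. Hence $X$ is a
fixed component of $X'$, with normal bundle $\CN$ associated with
$\BC^{r+1}\oplus\Hom(\BC^{r+1},\sE)\oplus\sU$. By (C), $z$ times the restriction to $X$
of the $I$-function of $X'$ lies on the twisted cone.

On a quasimap which lies generically in $X$, the sections $b_0,c_0,\det\phi|_\sE$ are
nonzero, so the three corresponding degrees are nonnegative. They vanish on curves in
$X$. We may therefore set the three new Novikov variables to zero and remain on the
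twisted cone. The surviving quasimaps lie in the above open substack.

Consider such a quasimap fixed by all the tori, with generic value $p$ and with base
point at the origin. Its bundles split into line bundles indexed by the boxes, of
degrees $\bk_\square$. The maps $x,y,h$ are regular iff $\bk\in\CC_p$. The complex of its
deformations with fixed value at infinity has no zero weights. By virtual localization
its contribution is
$$q^\bk\omega_\bk\prod_{w}[n_w\lambda+w]_{\bk(w)}^{-1}
=q^\bk\omega_\bk\prod_w(n_w\lambda)^{-\bk(w)}\exp\big(\Phi(w)-\Phi(w+z\bk(w))\big),$$
the products being taken over the weights of $\CN$. Now (D) shows that $z\BI(t)$ is a
nonlocalized point of $\CL_X$ for $t=-\sum_{w,j}(n_w\lambda)^{-j}\varphi_j(w,z)$.

This $t$ depends only on $(n_0\lambda)^{-1}$ and on the power sums $\sigma_j$ of the
$(n_w\lambda)^{-1}$, formed separately for the copies of each $\sA_i$ and each $\sB_i$. For
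large $r'$, any finite set of these quantities takes a Zariski dense set of values. At
each order in $\lambda^{-1}$, the equations of $\CL_X$ are polynomial in finitely many of
them. So we may treat them as independent variables, and set $(n_0\lambda)^{-1}=0$. The
divisor equation allows us to add the terms with $j=0$, $\varphi_0=w$.

The operator $-z\partial_{\sigma_j}$ inserts
$\sum_\square\varphi_j(\xi_\square+z\bk_\square,z)$, summed over the boxes of $\CA_i$ or
$\CB_i$. These functions generate $\BC[A,B,z]$ over $\BC[z]$. So the last assertion of (A)
gives the proposition for all $t$. The coefficients lie in $\CH$ because the formula for
$\BI$ is invariant under the Weyl group of $G$.
\end{proof}

\subsection{The homomorphism $\kappa$}
\label{kappa}
Write $\BI(t)=S_\tau\Upsilon$. The factors are found recursively from the expansion at
$z=\infty$, so they are nonlocalized. For $f\in\BC[A,B]$ let $\partial_f$ be the derivative
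along $t\mapsto t+t_0f$. We put $\kappa(f)=\partial_f\tau$, evaluated at $t=\sum t_af_a$.
Then
\begin{equation}
\label{der}
S_\tau^{-1}z\partial_f\BI=\kappa(f)*_\tau\Upsilon+z\partial_f\Upsilon.
\end{equation}
Clearly $z\partial_f\,z\partial_{f'}\BI=z\partial_{ff'}\BI$. Apply $S_\tau^{-1}$, set $z=0$, and
cancel the invertible element $\Upsilon|_{z=0}$. We get
$\kappa(f)*_\tau\kappa(f')=\kappa(ff')$; similarly $\kappa(1)=1$. Modulo the Novikov
variables, $\BI=\exp(\sum t_a\bar f_a/z)$. This proves Theorem~\ref{main}.a) and the
surjectivity of $\kappa$.

\subsection{The mirror map}
We prove Theorem~\ref{main}.c). The coefficient of $q^\gamma$ in $\BI(0)$ lies in
$\CH((z^{-1}))$ and has degree $-\sum\ell_i\gamma_i$. For dominant $\ul d$ it is therefore
$O(z^{-2})$ unless all $\gamma_i=0$. It remains to show that, for any $\ul d$,
$\BI(0)|_{Q=0}=1+\tau^\circ/z+O(z^{-2})$.

Let $\bk\in\CC_p$ have all $\gamma_i=0$. By~\eqref{layers} and the proof of
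Lemma~\ref{quiver}, we have $\bk\leq0$, and each negative level set of $\bk$ has equally many
boxes in $\CA_i$ and $\CB_i$. For $r>0$ and $z\to\infty$,
$$[w]_r^{-1}\sim\frac1{r!\,z^r},\qquad [w]_{-r}^{-1}\sim w\,(r-1)!\,(-z)^{r-1}.$$
So $\omega_\bk=O(z^{-\rho})$, where $\rho$ is the virtual number of weights of $\CT$ with
$\bk(w)<0$. The weights between two negative levels contribute $0$ to $\rho$. A pair of
negative boxes in $\CA_i,\CB_i$ and the level zero contribute $(i+1)-i=1$. Hence $\rho$ is half
the number of negative boxes.

So only $\bk=-r\cdot1_{\{\square,\square'\}}$ contributes to $z^{-1}$, where $\square'$ is an
end of a string of $\CB_i$, and its neighbor $\square$ in $\CA_i$ has no incoming edge. The
virtual number of weights with $\bk(w)>0$ is also $1$. Thus $q^\bk\omega_\bk$ is asymptotic to
$-\zeta_i^r/(rz)$ times the Euler class of the part of $\CT$ with $\bk(w)<0$.

Suppose $\square'$ is the upper end, of weight $\xi$. The Chern polynomial $C_i$ of
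$\CW_i^\vee(n-i)|_0$ at $p$ is $B_i/A_i^+$, where $A_i,B_i$ are specialized to the Chern
polynomials at $p$. The formula for $\CT$ shows that the Euler class in question is
$$\frac{C_{i+1}(\xi-\hbar/2)}{\hbar\,(\partial_uC_i)(\xi)}.$$
This vanishes if $\square$ has an incoming edge, so we may sum over all the roots $\xi$ of $C_i$.
By the residue theorem the sum is $\hbar^{-1}c_2(\CW_{i+1}-\CW_i)|_{(p,0)}$. The lower ends give
$-\hbar^{-1}c_2(\CW_{i+1}-\CW_i)|_{(p,\infty)}$. The total is $\delta_i|_p$, and summation over $r$
gives $\log(1-\zeta_i)$. \qed

\section{Bethe equations}
\label{bethe}

\subsection{Bethe roots}
Fix $p$, and let $\BF=\BC(\chi,\hbar)$. To separate the roots we introduce a variable
$\eta_\square$ for each box outside $\CB_n$. Put $\sO=\BF[\eta^{\pm1}][[\Gamma,t]]$ and
$$Z=\sum_{\bk\in\CC_p}\eta^\bk q^\bk\omega_\bk\exp\big(t(\xi+z\bk)/z\big).$$

\begin{lem}
\label{roots}
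a) The coefficients of $z\log Z$ are regular at $z=0$. Hence we can define
$\epsilon_\square=\eta_\square\partial_{\eta_\square}(z\log Z)|_{z=0}\in\sO$ and
$\hat\xi_\square=\xi_\square+\epsilon_\square$, with $\epsilon_\square=0$ on $\CB_n$.

b) Distinct boxes of the same color have distinct $\epsilon_\square$.

c) Specialize the roots of $A_i,B_i$ to $\hat\xi$. Then
$$D_{i,k}^+D_{i,k}^-+\eta_\square^{\pm1}D_{i+1,k-1}D_{i-1,k+1}=0\quad
\text{at}\ u=\hat\xi_\square\qquad(i<n).$$
Here $k=n-i$ and the sign is $+$ for a box of $\CB_i$, while $k=n-i+1$ and the sign is $-$ for a box
of $\CA_i$.
\end{lem}

\begin{proof}
a) By (C) and (A) for the point $p$, the series $z\log\BI(t)|_p$ is regular at $z=0$ for every $t$.
The weights in each $\CA_i,\CB_i$ are distinct. So for any $r$ there are $f_\square\in\BF[A,B]$ with
$f_\square(\xi+z\bk)=z\bk_\square+O(z^r)$. Replace $t$ by $t+\sum t_\square f_\square$. In any given
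coefficient, for $r$ large, the polar part of $z\log\BI|_p$ is that of $z\log Z$ at
$\eta_\square=\exp t_\square$. This substitution is injective on Laurent polynomials.

b) Some indecomposable $\bk\in\CC_p$ takes different values on the two boxes. The coefficient of
$\eta^\bk q^\bk$ in $z\log Z|_{t=0}$ is $z\omega_\bk$, so it suffices to see that $z\omega_\bk$ does not
vanish at $z=0$. By~\eqref{layers}, $\bk$ takes two consecutive values. Call an edge or a hexagon {\em cut}
if $\bk(w)=1$. The order of $\omega_\bk$ at $z=0$ is the number of cut hexagons minus the number of cut
edges.

A cut hexagon has a cut edge on each of its two paths, and an edge lies on the lower path of at most one
hexagon. Among the cut edges of one color, take one with the highest midpoint, measuring weights in units of
$\hbar$. It is not on the lower path of a cut hexagon. So the order is at most $-1$, as required.

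c) By a), for any polynomial $f(\xi,z)$ the series $Z^{-1}f(\xi+z\eta\partial_\eta,z)Z$ is regular at $z=0$,
with the value $f(\hat\xi,0)$. Put $\bk'=\bk+1_\square$ and
$$\Pi_\pm=\prod_{w\in\CT_\pm,\ 1_\square(w)=1}(w+z\bk'(w))
\prod_{w\in\CT_\mp,\ 1_\square(w)=-1}(w+z\bk(w)).$$
If we set $\omega=0$ outside $\CC_p$, then $\Pi_+\omega_{\bk'}=\Pi_-\omega_\bk$ for all $\bk$. Indeed, when just
one of $\bk,\bk'$ lies in $\CC_p$, the violated edge supplies a zero factor. Sum over $\bk$, divide by $Z$, and
set $z=0$. We obtain
$$\Pi_+=\eta_\square\, q^{1_\square}\exp(\partial t/\partial\xi_\square)\,\Pi_-\quad\text{at}\ \hat\xi.$$
The factors coming from the $\End$ terms are invertible and cancel up to a sign. For a box of $\CB_i$,
resp.\ $\CA_i$, we are left with the following equation at $u=\hat\xi_\square$:
\begin{gather*}
A_i^+A_i^-=-(-1)^{b_i+a_{i-1}}\eta_\square\, q^{1_\square}\exp(t_{B_i})\,A_{i-1}A_{i+1},\\
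B_{i-1}B_{i+1}=-(-1)^{a_i+b_{i-1}}\eta_\square\, q^{1_\square}\exp(t_{A_i})\,B_i^+B_i^-.
\end{gather*}
By~\eqref{nov}, $q^{1_\square}$ equals $(-1)^{b_i+a_{i-1}}Q_i\zeta_i^{n-i}$,
resp.\ $(-1)^{a_i+b_{i-1}}(Q_i\zeta_i^{n-i+1})^{-1}$. It remains to use~\eqref{ab} and~\eqref{seed}.
\end{proof}

\subsection{The $T$-system}
The Desnanot-Jacobi identity reads
\begin{equation}
\label{dj}
D_{i,k-1}D_{i,k+1}=D_{i,k}^+D_{i,k}^-+D_{i+1,k-1}D_{i-1,k+1},
\end{equation}
or equivalently
\begin{equation}
\label{tsys}
H_{i,k-1}H_{i,k+1}=H_{i,k}^+H_{i,k}^-+Q_i\zeta_i^kH_{i+1,k-1}H_{i-1,k+1}.
\end{equation}
By ascending and descending induction on $i+k$, starting from~\eqref{seed}, all the $H_{i,k}$ are units of
$\CF$. In particular $m_k=H_{1,k}\in\CF$, and the elements~\eqref{rel} lie in $\CP$.

\begin{prop}
\label{holds}
$\kappa$ annihilates the coefficients of all negative powers of $u$ in $m_0,\ldots,m_{2n-1}$.
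\end{prop}

\begin{proof}
We first show that these coefficients vanish at $\hat\xi|_{\eta=1}$ for each $p$. The monomials in $Q,\zeta$ are
inverted throughout. By~\eqref{step}, the denominator of $m_k$ is a product of shifts of the $A_i,B_i$. Each of its
roots is a formal deformation of a point $\chi_c+j\hbar/2$. So it is enough to work near these points, one color $c$
at a time.

For $k\in\{n-i,n-i+1\}$ and $j\in\BZ$ consider the {\em initial data}
$$D_{i,k,j}=g_{i,k,j}\,D_{i,k}(\chi_c+j\hbar/2+s),$$
which are power series in $s$ over $\sO$. The $g_{i,k,j}$ are monomials in $\eta$ to be chosen, equal to $1$ for
$i=0,n$ and for $j\ll0$. If $(i,k,j)$ is the position of a box $\square$, then $D_{i,k,j}$ is a unit times
$s-\epsilon_\square$. Otherwise it is a unit. We choose the $g_{i,k,j}$ so that the equations of Lemma~\ref{roots}.c)
become
\begin{equation}
\label{binom}
D_{i,k,j+1}D_{i,k,j-1}+D_{i+1,k-1,j}D_{i-1,k+1,j}=0\quad\text{at}\ s=\epsilon_\square.
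\end{equation}
This is possible by induction on $j$, since each equation just prescribes $g_{i,k,j+1}$. Define $m_{k,j}$ from these
data by~\eqref{step}, with shifts acting on the index $j$. Identity~\eqref{dj} remains valid.

We claim that no $m_{k,j}$ has a pole at $s=\epsilon_\square$ over the fraction field of $\sO$. By Lemma~\ref{roots}.b),
exactly one initial datum vanishes there, and its zero is simple. The data with $i=n$ are never inverted. Suppose that
the vanishing datum is $D_{i,n-i+1,j}$ with $i<n$. The recursion~\eqref{step} divides by it only once, to find
$m_{n-i-1,j}$. By~\eqref{dj} and~\eqref{binom}, $D_{i,n-i-1,j}$ is regular. But
$$D_{i,n-i-1,j}=m_{n-i-1,j}\,D_{i-1,n-i+1,j}+\ldots,$$
where the cofactor does not vanish, and the dots are already known to be regular. So $m_{n-i-1,j}$ is regular. If the
vanishing datum is $D_{i,n-i,j}$, we argue in the same way with
$D_{i,n-i+2,j}=m_{n+i,j}D_{i-1,n-i+2,j}+\ldots$. This proves the claim.

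Thus the numerator of $m_{k,j}$ has zero remainder in the Weierstrass division by its monic denominator. This property
survives the specialization $\eta=1$, which gives the required vanishing.

Now let $f$ be one of the coefficients in question, multiplied by a Novikov monomial to clear denominators.
By~\eqref{der} we can write $z\partial_f\BI=\sum c_a(z)\,z\partial_{f_a}\BI$, where the $c_a$ have no negative powers of
$z$, and then $\kappa(f)=\sum c_a(0)\kappa(f_a)$. Restrict to $p$, divide by $\BI|_p$, and set $z=0$. We get
$0=f(\hat\xi)=\sum c_a(0)f_a(\hat\xi)$ at $\eta=1$, for every $p$. The square matrix $(f_a(\hat\xi))_{a,p}$ is a
deformation of the invertible matrix $(\bar f_a|_p)$. Hence all $c_a(0)=0$.
\end{proof}

\section{Completeness of the relations}
\label{complete}

\subsection{Companion matrices}
\label{comp}
We denote by $\CR$ the image of $\CP$ in $\CP[Q^{-1}]/\CI$, and by $\fn$ the ideal generated by the $Q_i,t_a$. An element
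of $\CF[Q^{-1}]$ is called {\em entire} if its coefficients at negative powers of $u$ lie in $\CI$. Since $\CI\cap\CP$ is
$\fn$-adically closed, the entire elements form a ring.

Suppose that $B_im$ is entire. Then modulo $\CI$ the negative coefficients of $m$ obey a linear recursion of order $b_i$.
So $m$ is entire as soon as the first $b_i$ of them lie in $\CI$. The same holds for $A_i$. Hence~\eqref{step}
and~\eqref{rel} imply that all the $m_k$ and $H_{i,k}$ are entire.

Put $\bfm_k=(m_{k+a+b}^{[a-b]})_{0\leq a,b<n}$ for $k=0,1$, and define $M,M'$ by
\begin{equation}
\label{mm}
\bfm_0^+M=\bfm_1=M'\bfm_0^-.
\end{equation}
Both $M$ and the transpose of $M'$ are companion matrices: they take each basis vector but the last to the next one. They
are entire, since $\det\bfm_0$ is a monomial in $Q,\zeta$. The matrix $M'$ is conjugate to $(1+\hbar\Xi)M$, where
$\Xi=(\bfm_0^-)^{-1}(\bfm_0^+-\bfm_0^-)/\hbar$ is entire. Therefore
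$$\Theta_r=\frac{\tr M'^r-\tr M^r}{r\hbar}\qquad(r\geq1)$$
is entire, and $\Theta_r\equiv\tr(\Xi M^r)$ modulo $\hbar$.

Modulo $(\fn,\hbar)$ define rational functions $w_j=\mu_ju+O(1)$ and $\psi_j$ by
\begin{equation}
\label{wpsi}
w_1\cdots w_i=\mu_1\cdots\mu_i\frac{B_i}{A_i},\qquad
\psi_1\cdots\psi_i=H_{i,0}\prod_{a\leq i<b}(w_a-w_b).
\end{equation}
By~\eqref{tsys} we then have $H_{i,k}=H_{i,0}(B_i/A_i)^k$. So the $w_j$ and $H_{i,0}$ determine $A,B$. Note that
$\prod\psi_j=1$ and $\prod w_j=P\prod\mu_j$. We write $\partial=\partial_u$ and $p_r=\sum w_j^r$.

\begin{lem}
\label{traces}
$\tr M^r$ and $\Theta_r$ lie in $\CF$. Modulo $(\fn,\hbar)$ we have $\tr M^r=p_r$ and
$$\Theta_r=\sum_jw_j^r\,\partial\log\psi_j+
\sum_{a+b=r-1}\frac{p_b\,\partial p_{a+1}}{a+1}-\partial p_r.$$
\end{lem}

\begin{proof}
Take the Gauss decomposition $\bfm_0=L\phi U$, with $L$ lower and $U$ upper unitriangular, and $\phi$ diagonal with
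entries $\phi_i=D_{i,0}/D_{i-1,0}$. Put $J=U^+M(U^-)^{-1}$ and $J'=(L^+)^{-1}M'L^-$. Then $\phi^+J=J'\phi^-$. As $J$ is
upper Hessenberg and $J'$ is lower Hessenberg, both are tridiagonal, and
\begin{equation}
\label{jac}
J_{i+1,i}=1,\qquad J_{i,i+1}=\phi_{i+1}^-/\phi_i^+\in Q_i\CF.
\end{equation}
The leading principal minors of $J$ are $D_{i,1}/D_{i,0}^+$, which are units of $\CF$. So $J$ has entries in $\CF$. The
equation $U^+M=JU^-$ determines the columns of $U$ one after another. Hence $U$ and $M$ have entries in $\CF$, and
likewise $J',L,M'$. Thus $\Theta_r\in\CF[Q^{-1}]\cap\hbar^{-1}\CF=\CF$.

At $\hbar=0$ the matrix $\bfm_0$ is symmetric, so $L=U^t$ and $J'=J^t$. This gives
$$\Theta_r=\tr(J^r\partial\log\phi)+2\tr(J^r\,\partial U\,U^{-1}).$$
Modulo $\fn$, the matrix $J$ is lower bidiagonal with diagonal $w=(w_j)$. Put $\Psi_{ja}=\prod_{b<a}(w_j-w_b)$. Then $\Psi$
is lower triangular, $\Psi J=w\Psi$, and $V=\Psi U$ is the Vandermonde matrix $(w_j^{b-1})$. Therefore
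\begin{align*}
\tr(J^r\partial U\,U^{-1})&=\tr\big(w^r(\partial V\,V^{-1}-\partial\Psi\,\Psi^{-1})\big)\\
&=\sum_jw_j^r\Big(\sum_{l\ne j}\frac{\partial w_j}{w_j-w_l}-\sum_{l<j}\partial\log(w_j-w_l)\Big).
\end{align*}
Since $\psi_j=(H_{j,0}/H_{j-1,0})\prod_{l>j}(w_j-w_l)/\prod_{l<j}(w_l-w_j)$, we obtain
$$\Theta_r=\sum_jw_j^r\partial\log\psi_j+\sum_{j\ne l}\partial w_j\frac{w_j^r-w_l^r}{w_j-w_l},$$
which is the stated formula.
\end{proof}

\begin{prop}
\label{count}
$\CR$ is a finite $\CS$-module of generic rank at most $\on{rk}\CH$.
\end{prop}

\begin{proof}
Let $\CR'$ be the quotient of $\CP_0$ by the negative coefficients of $H_{i,0}$, $H_{i,1}$, $\tr M^r$, $\Theta_r$, taken modulo
$\fn$. It is positively graded and surjects onto $\CR/\fn\CR$. By the graded and the complete Nakayama lemmas, it suffices to
prove that $\CR'/\hbar$ is finite over $\BK[e]$ of generic rank at most $\on{rk}\CH$.

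Over $\CR'/\hbar$, Lemma~\ref{traces} shows that $p_r$ and $\sum w_j^r\partial\log\psi_j$ are polynomials in $u$ for all
$r\geq0$. Using Lagrange interpolation, we have:
\begin{enumerate}
\item[(1)] $\prod_j(w-w_j)$ is a polynomial in $u,w$;
\item[(2)] $\prod_{l\ne j}(w_j-w_l)\cdot\partial\log\psi_j$ is a polynomial in $u,w_j$;
\item[(3)] $H_{i,0}$ and $H_{i,0}w_1\cdots w_i$ are polynomials in $u$.
\end{enumerate}

Consider a point with values in an algebraically closed field. By (1) the rational functions $w_j$ are polynomials. So
$w_j=\mu_j(u-\chi_j)$ for some ordering of the roots of $P$. Let $u_{ab}$ be the root of $w_a-w_b$. By (2), the zeros and poles
of the $\psi_j$, and hence the roots of the $H_{i,0}$, are among the $u_{ab}$. If $e=0$, all the roots of $A_i,B_i$ are therefore
zero. This proves finiteness.

Now let $K$ be an algebraic closure of $\BK(e)$, and let $R$ be a local factor of the Artinian ring
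$(\CR'/\hbar)\otimes_{\BK[e]}K$. Its closed point gives an ordering of the $\chi_j$. The points $u_{ab}$, $a<b$, are distinct,
and the functions $\mu_j(u-\chi_j)$ do not vanish at them. By (1) and Hensel's lemma, $w_j$ is regular over $R$ away from the
points $u_{jl}$, and $w_a+w_b$, $w_aw_b$ are regular at $u_{ab}$. By (2), $\psi_j$ is a regular unit away from the points $u_{jl}$.

We work at $u_{ab}$. By the Morse lemma there are a formal coordinate $s$ over $R$ and a nilpotent $\epsilon=\epsilon_{ab}\in R$
with $(w_a-w_b)^2=s^2-4\epsilon$. We fix the sign of $s$ so that $s=w_a-w_b$ at the closed point. Define $x,y\in R((s))$ by
$$x+y=s,\qquad x-y=w_a-w_b.$$
Then $xy=\epsilon$, $y$ is nilpotent, $R((s))=R((x))$, and $ds/(x-y)=dx/x$. Consider the local ring
$$O=R[[s]]+R[[s]]\,w_a=R[[x]][y]\subset R((s)).$$
By (2), $d\log\psi_a=f\,dx/x$ with $f\in O$. Write $f=\nu+xf_1(x)+yf_2(y)$ with $\nu\in R$. Since $y\,dx/x=-dy$, the form
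$d\log\psi_a-\nu\,dx/x$ is the differential of an element of the maximal ideal of $O$. Taking residues, we see that
$\nu=\nu_{ab}$ is an integer. So $\psi_a\in x^\nu O^\times$.

By~\eqref{wpsi}, $H_{a,0}\in x^\nu(x-y)^{-1}O^\times$. By (3), $H_{a,0}\,O\subset R[[s]]$. Hence $x^\nu/(x-y)\in R[[s]]$. At the
closed point this gives $\nu\geq1$. Over $R$ it gives
$$0=\on{Res}\frac{s^\nu x^\nu\,ds}{x-y}=\on{Res}\,(x^2+\epsilon)^\nu\frac{dx}x=\epsilon^\nu.$$

Finally, pass to the quotient of $R$ by all the $\epsilon_{ab}$. Then $y=0$ at each $u_{ab}$. So the $w_j$ have no poles, and
they equal $\mu_j(u-\chi_j)$ because $P$ is separable. The local form of the $\psi_j$ now determines $\partial\log H_{i,0}$, and
we get
$$H_{i,0}=\prod_{a\leq i<b}(u-u_{ab})^{\nu_{ab}-1}.$$
Thus this quotient is $K$, and $\sum_{a\leq i<b}(\nu_{ab}-1)=d_i$. We conclude that $R$ is generated by the $\epsilon_{ab}$, so
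$\dim_KR\leq\prod\nu_{ab}$. Moreover, the closed point of $R$ is determined by the ordering and by $\nu$. Comparison
with~\eqref{rank} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.b)}
By Proposition~\ref{holds}, $\kappa$ gives a surjection of $\CR$ onto the free module $\CH\otimes\CS$. By
Proposition~\ref{count} its kernel is a torsion $\CS$-module. It remains to see that $\CP[Q^{-1}]/\CI$ has no torsion.

The ring $\CP$ is a regular domain, and all its maximal ideals have height $\dim\CS+N$. Let $\fp\subset\CP$ be the contraction of a
minimal prime of $\CI$. Its height is at most $N$, so $\dim\CP/\fp\geq\dim\CS$. But $\CP/\fp$ is a quotient of $\CR$, hence finite
over $\CS$. So $\fp\cap\CS=0$, and the height is exactly $N$. Thus $\CI$ is a complete intersection. It has no embedded primes, and
no nonzero element of $\CS$ is a zero divisor modulo $\CI$. \qed

\section{Dominant degrees and shift of argument algebras}

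\subsection{Difference equations}
In this section $\ul d$ is dominant and $t=0$. We denote by $QH=\CH\otimes\BK[e,\hbar,Q]$ the small quantum cohomology ring, with
the weights~\eqref{weight}. Put $\mu=\on{diag}(\mu_1,\ldots,\mu_n)$. Let $\CY_{\ul d}$ be the scheme over $\BK[e,\hbar,Q^{\pm1}]$ of
triples $(Y,Y',g)$ of $n\times n$ matrices such that:
\begin{enumerate}
\item[a)] $Y_{ab}=0$ for $a>b+1$, $Y_{i+1,i}=1$, and $\det(u-Y)=P(u)$;
\item[b)] $Y'_{ab}=0$ for $b>a+1$, and $Y'_{i,i+1}=Q_i$;
\item[c)] $g$ is polynomial in $u$, its $i$-th leading principal minor is monic of degree $d_i$ for $1\leq i\leq n$, and both
unitriangular factors of its Gauss decomposition are $1+O(u^{-1})$;
\item[d)] $g^+\mu\,(u-Y)=\mu\,(u-Y')\,g^-$.
\end{enumerate}

\begin{thm}
\label{lax}
$\on{Spec}QH[Q^{-1}]\simeq\CY_{\ul d}$. Under this isomorphism
$$Y_{11}+\ldots+Y_{ii}=c_1(\CW_i^\vee|_0),\qquad Y'_{11}+\ldots+Y'_{ii}=c_1(\CW_i^\vee|_\infty),$$
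and the sum of the roots of the $i$-th leading minor of $g$ is $c_1(\CV_{i,0})+\frac{\zeta_i}{1-\zeta_i}\delta_i$.
\end{thm}

\begin{proof}
All the $Q_i$ have positive degree, so we can remove the completion in Theorem~\ref{main} by taking homogeneous components. Thus
$\on{Spec}QH[Q^{-1}]$ is the scheme of polynomials $m_0,\ldots,m_{2n-1}$ satisfying~\eqref{seed}. By~\eqref{tsys} each $H_{i,k}$ is
then monic of degree $d_i+ik$, since the degree of the last term is smaller by $\ell_i$. We construct mutually inverse maps on
points with values in any ring.

Start from $(m_k)$. In~\eqref{jac} we have $J_{i,i+1}=O(u^{2-\ell_i})$. So $J=\mu u+O(1)$, and similarly $J'=\mu u+O(1)$. There are
unique factorizations $U=U_1U_0$ and $L=L_0L_1$ into unitriangular matrices, with $U_0,L_0$ polynomial and $U_1,L_1=1+O(u^{-1})$. The
matrices
\begin{equation}
\label{m1}
\begin{aligned}
M_1&=U_0^+M(U_0^-)^{-1}=(U_1^+)^{-1}JU_1^-,\\
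M'_1&=(L_0^+)^{-1}M'L_0^-=L_1^+J'(L_1^-)^{-1}
\end{aligned}
\end{equation}
are polynomial, Hessenberg, and equal to $\mu u+O(1)$. They are intertwined by the polynomial matrix $L_1\phi U_1$. Let $E,E'$ be the
constant diagonal matrices with $E_1=E'_1=1$, $E_i/E_{i+1}=-\mu_{i+1}$, $E'_i/E'_{i+1}=-\mu_iQ_i$. Then
$$\mu(u-Y)=E^{-1}M_1E,\qquad \mu(u-Y')=E'M'_1E'^{-1},\qquad g=E'L_1\phi U_1E$$
define a point of $\CY_{\ul d}$.

Conversely, start from $(Y,Y',g)$. Put $g_0=g$ and
$$g_{k+1}=g_k^+\,\mu\,(u-k\hbar/2-Y)=\mu\,(u+k\hbar/2-Y')\,g_k^-.$$
The two expressions agree by d) and induction. The numbers $d_i-d_{i-1}$ do not increase. So by c) and the Cauchy-Binet formula, the
$i$-th leading minor of $g_k$ is $(\mu_1\cdots\mu_i)^k$ times a monic polynomial of degree $d_i+ik$.

There is a unique invertible polynomial upper triangular matrix $\tilde U$ with $\tilde U_{11}=1$ such that
$(\tilde U^+)^{-1}\mu(u-Y)\tilde U^-$ is a companion matrix. It is found column by column. Likewise there is a unique lower triangular
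$\tilde L$ with $\tilde L_{11}=1$ such that $\tilde L^+\mu(u-Y')(\tilde L^-)^{-1}$ is the transpose of a companion matrix. The two
recursions for $g_k$ now say that $\tilde L^{[k]}g_k\tilde U^{[-k]}=(m_{k+a+b}^{[a-b]})$, where $m_k=(g_k)_{11}$. As
$\tilde L_{ii}\tilde U_{ii}=\prod_{j<i}\mu_j\mu_{j+1}Q_j$, these $m_k$ satisfy~\eqref{seed}. The two constructions are inverse to each
other, by the uniqueness of the factorizations and of $\tilde U,\tilde L$.

It remains to identify the divisors. Let $f$ be the sum of the roots of $A_i$ or of $B_i$. The insertion $t_0f$ multiplies $\BI(0)$ by
$\exp(t_0\bar f/z)$ and rescales the Novikov variables. It replaces $\zeta_i$ by $\zeta_i\exp(-t_0)$ and fixes the other $\zeta_j$. Hence
$\kappa(f)=\bar f+\frac{\zeta_i}{1-\zeta_i}\delta_i$. The sum $\sigma_{i,k}$ of the roots of $H_{i,k}$ is affine in $k$ by~\eqref{tsys},
and so is $c_1(\CV_{i,k})$. Therefore $\sigma_{i,k}=c_1(\CV_{i,k})+\frac{\zeta_i}{1-\zeta_i}\delta_i$ for all $k$. The leading minors of
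$J$ give
$$Y_{11}+\ldots+Y_{ii}=\sigma_{i,1}-\sigma_{i,0}+d_i\hbar/2=c_1(\CW_i^\vee|_0).$$
The argument for $Y'$ is the same, with $-\hbar$ in place of $\hbar$.
\end{proof}

\subsection{The double shift of argument algebra}
We denote by $\fA_\mu\subset\BK[\fgl_n]$ the algebra generated by the coefficients in $u,w$ of $\det(Y+w\mu^{-1}-u)$. This is the
Poisson commutative shift of argument algebra attached to $\mu^{-1}$. It is also generated by the coefficients of the polynomials
$\tr(\mu(u-Y))^r$. Let $\ul\fA{}^2_\mu\subset(\fA_\mu\otimes\fA_\mu)[\hbar^{\pm1}]$ be the subalgebra generated by $\hbar$ and the
elements $f\otimes1$ and $(f\otimes1-1\otimes f)/\hbar$, $f\in\fA_\mu$.

\begin{cor}
\label{shift}
The assignment $f\otimes f'\mapsto f(Y)f'(Y')$ defines a surjective homomorphism $\ul\fA{}^2_\mu[Q]\to QH$. Neither the equivariant
parameters nor the $Q_i$ are inverted here.
\end{cor}

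\begin{proof}
The matrices~\eqref{m1} make sense over $\CF$. The elements $(\tr M_1^r-\tr M^r)/(r\hbar)$ lie in $\CF$, and reduce to
$\tr(M^rU_0^{-1}\partial U_0)$ modulo $\hbar$. Modulo $(Q,\hbar)$ their coefficients are polynomials in those of the $w_j$. The same
holds for $M'_1$. Together with Lemma~\ref{traces}, this shows that the image lies in $QH$.

Modulo $(Q,\hbar)$, the image contains the coefficients of all $p_r$. Since the $\mu_j$ are distinct, it contains those of the $w_j$.
Hence it contains the coefficients of all $\Theta_r$, and by Lemma~\ref{traces} those of the $\partial\log\psi_j$ and of the $H_{i,0}$.
So it contains $e,A,B$, and the graded Nakayama lemma applies.
\end{proof}

\subsection{Examples}
Let $\ul d=0$. Then $g=1$, so $Y=Y'$ is a tridiagonal matrix, and the only relation is $\det(u-Y)=P(u)$. The weight~\eqref{weight} of the
$i$-th Schubert line is $-Q_i$. This is the presentation of~\cite{gk}.

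Let $n=2$ and $d_1=1$, so that $X=\BP^3$. Then $g=\left(\begin{smallmatrix}u-a&b\\-1/b&0\end{smallmatrix}\right)$. Put
$h=Y_{11}-\hbar/2$. Elimination of the other variables from a) and d) leaves the equation
$$P(h+\hbar/2)\,P(h-\hbar/2)=-Q_1(1-\zeta_1)^2/\zeta_1.$$
A line has $\gamma_1=\gamma'_1=1$ and $\langle\delta_1,\gamma\rangle=2$, so the right hand side is its weight~\eqref{weight}. We recover
the usual relation in the equivariant quantum cohomology of $\BP^3$.

\end{document}
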